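# Dirac-type singular Toda fields and the existence of Gaiotto–Maldacena geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the boundary value problem for the $SU(\infty)$ Toda equation that Gaiotto and Maldacena associated with a compact Riemann surface whose punctures are labelled by partitions of $N$. A solution exists if and only if an explicit degree is positive, and it is then unique. The corresponding solution of eleven-dimensional supergravity is smooth apart from the predicted $A_{k-1}$ singularities.

## 1 Introduction

Lin, Lunin and Maldacena [LLM] constructed $\mathcal N=2$ supersymmetric $AdS_5$ solutions of eleven-dimensional supergravity from solutions of the $SU(\infty)$ Toda equation
$$(\partial_{x_1}^2+\partial_{x_2}^2)D+\partial_y^2e^D=0.\tag{1.1}$$
Gaiotto and Maldacena [GM] proposed that the superconformal field theory attached to a punctured Riemann surface is dual to a solution of (1.1) with certain singular boundary conditions. They described the geometry near a puncture and left the global problem open. In this paper we determine when the solution exists, and we prove that it is unique and has the predicted singularities.

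We first describe the data. Let $\Sigma$ be a compact connected Riemann surface of genus $g$, and let $N$ be a positive integer. Let $q_1,\dots,q_n\in\Sigma$ be distinct points, and attach to each of them a partition
$$N=\ell_{i,1}+\dots+\ell_{i,m_i},\qquad \ell_{i,1}\ge\dots\ge\ell_{i,m_i}\ge1 .$$
Cut $[0,N]$ into consecutive intervals of these lengths, and let $\ell_i(y)$ be the length of the interval containing $y$. Put $\theta_i(y)=1-1/\ell_i(y)$.

The unknown is a family of conformal metrics $e^D|dz|^2$, where $z=x_1+\sqrt{-1}x_2$ and $0\le y<N$. It must be non-increasing in $y$, stationary at $y=0$, and comparable to $N-y$ as $y\to N$. Near $q_i$ it must be comparable to $|z|^{-2\theta_i(y)}|dz|^2$. We call such a solution an *admissible Toda field* (Definition 2.3).

The function $W=-\partial_yD$ solves the linearization of (1.1), which is an abelian monopole equation. The jumps of the $\theta_i$ are point sources of this monopole. We define the degree of the data by
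$$\deg:=(2g-2)N+\sum_{i=1}^n(N-m_i).$$

**Theorem 1.1** (Theorem 3.7 and Corollary 2.12). *An admissible Toda field exists if and only if $\deg>0$, and it is then unique. The associated eleven-dimensional solution extends to a warped product of $AdS_5$ and a compact $6$-orbifold. The singular set of this orbifold consists of one $2$-sphere of transverse type $\mathbb C^2/\mathbb Z_k$ for each pair $(i,j)$ with $k=\ell_{i,j}-\ell_{i,j+1}\ge2$, where $\ell_{i,m_i+1}:=0$.*

The strategy comes from Yoshino's Kobayashi–Hitchin correspondence for singular monopoles [Yos]. There the three-dimensional equation is lifted to a product with a circle, and a neighborhood of each singular point is lifted by the Hopf fibration. The singularity upstairs is then removed by solving a Dirichlet problem and applying the maximum principle to a function of logarithmic growth. We use the same three steps for a different equation. The circle is replaced by $S^4$, the Hopf fibration by a weighted one, and the Hermite–Einstein equation by the complex Monge–Ampère equation.

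Section 2 constructs the lifts and proves that admissibility forces regularity. Section 3 proves existence and uniqueness.

### Comparison with previous studies

The solution without punctures is due to Maldacena and Núñez [MN]. If each partition has equal parts, one obtains a solution in the same way from a hyperbolic orbifold metric; see [GM, BBG].

Under an additional rotational symmetry, Ward's transform [War] linearizes (1.1). This gives the local models of [GM] and the solutions of [RS, ABB]. Special solutions without this symmetry appear in [PSS]. To our knowledge, no existence theorem was known for general partitions on a compact surface.

Solutions of (1.1) correspond to hyperkähler $4$-metrics with a rotating Killing field [BF, LeB]. In this language the boundary $y=0$ is a fold in the sense of Hitchin [Hit] and Biquard [Biq]. Li and Liu [LL] solved a Dirichlet problem for a Toda-type equation with a fixed surface of the Killing field and no line sources. As far as we know, the use of a four-dimensional radial variable at such a surface is due to them.

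The Hopf lift of a Dirac singularity goes back to Kronheimer [Kro] and Pauly [Pau]; see also [MY]. The estimates in Section 3.1 follow the method of Aubin and Yau [Aub, Yau], with an auxiliary potential of the kind used by Guenancia and Păun [GP].

## 2 Preliminaries

### 2.1 The boundary value problem for the complex Monge–Ampère equation

**Theorem 2.1** ([CKNS]). *Let $B\subset\mathbb C^2$ be a bounded strictly pseudoconvex domain with smooth boundary, and let $c>0$. Every smooth function on $\partial B$ is the boundary value of a strictly plurisubharmonic $\varphi\in C^\infty(\overline B)$ with $\det(\varphi_{i\bar j})=c$.*

The next lemma is the analogue of the removable singularity lemma in [Yos].

**Lemma 2.2.** *Let $z\not\equiv0$ be holomorphic near $\overline B$. Let $\varphi$ be smooth and strictly plurisubharmonic on $\overline B\setminus\{z=0\}$, with $\det(\varphi_{i\bar j})=c$. Assume that $\varphi|_{\partial B}$ extends smoothly to $\partial B$, and that $\varphi=o(\log|z|)$ uniformly as $z\to0$. Then $\varphi$ extends to a smooth strictly plurisubharmonic function on $\overline B$.*

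*Proof.* Let $\varphi'$ be the solution in Theorem 2.1 with the same boundary values. Apply the mean value theorem to $\log\det$. It shows that on $B\setminus\{z=0\}$ the difference $\varphi-\varphi'$ is annihilated by an operator $\sum a^{i\bar j}\partial_i\bar\partial_j$ with smooth positive definite coefficients. This operator also annihilates the pluriharmonic function $\log|z|$.

We may assume $|z|\le1$. For $\varepsilon>0$, both functions $\pm(\varphi-\varphi')+\varepsilon\log|z|$ are non-positive on $\partial B$ and tend to $-\infty$ along $\{z=0\}$. By the maximum principle they are non-positive. Letting $\varepsilon\to0$ gives $\varphi=\varphi'$. ∎

### 2.2 Admissible Toda fields

Put $\Sigma^\circ=\Sigma\setminus\{q_1,\dots,q_n\}$. Let $Z$ be the finite set of points $(q_i,y)$ at which $\ell_i$ jumps. The heights of these points belong to $\{1,\dots,N-1\}$.

**Definition 2.3.** A *Toda field* is a smooth family $\gamma_y$ $(0\le y<N)$ of conformal metrics on $\Sigma^\circ$ such that, in each holomorphic chart, $\gamma_y=e^D|dz|^2$ and $D$ satisfies (1.1). It is *admissible* if the following conditions hold.

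- **(A1)** $\partial_yD=0$ at $y=0$.
- **(A2)** Near each point $(q,y_0)\in(\Sigma\times[0,N])\setminus Z$, the function $D-\log(N-y)+\theta\log|z|^2$ is bounded. Here $z$ is a chart centered at $q$. We take $\theta=\theta_i(y_0)$ if $q=q_i$, and $\theta=0$ otherwise.
- **(A3)** $W:=-\partial_yD\ge0$.

**Remark 2.4.** These are the conditions of [GM] in a weak form. In their local model of a puncture, one has $|z|^2e^D=\rho^2$, $y=\rho V_\rho$ and $\log|z|=V_\eta$. The potential $V$ has a piecewise linear line charge on $\rho=0$, with slopes $\ell_{i,j}$. Along a segment of slope $\ell$ this gives $|z|\sim\rho^\ell$, which is (A2). Condition (A3) is needed for the eleven-dimensional metric to have the correct signature.

Let $g_\Sigma$ be a conformal metric on $\Sigma$ of constant curvature and area $1$. Let $\Delta$ be its Laplacian, with the sign convention $\Delta\le0$. Choose Green functions $G_i\ge0$ with $\Delta G_i=4\pi(1-\delta_{q_i})$, so that $G_i=-\log|z|^2+O(1)$ near $q_i$. Set
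$$G=\sum_i\theta_i(y)G_i,\qquad \widehat G=\sum_i\theta_i(0)G_i,\qquad \kappa(y)=4\pi\Big(2g-2+\sum_i\theta_i(y)\Big).$$
Then $0\le G\le\widehat G$, and $e^{\widehat G}\in L^\tau(\Sigma)$ for some $\tau>1$. The function $\kappa$ is non-increasing, and $\int_0^N\kappa\,dy=4\pi\deg$.

We write a Toda field as
$$\gamma_y=(N^2-y^2)\,e^u\,g_\Sigma .$$
Condition (A2) says that $u-G$ is locally bounded away from $Z$.

**Lemma 2.5.** *For an admissible Toda field we have $e^u\le Ce^{\widehat G}$, and*
$$\int_0^N|u-G|\,dy=o(\log|z|)\qquad\text{as } z\to q_i .$$

*Proof.* Let $0<\delta<1/2$. By (A2) and compactness, $|u-G|\le C_\delta$ wherever $y$ has distance at least $\delta$ from $\{1,\dots,N-1\}$.

Suppose that $|y-\mu|<\delta$ for one of these integers $\mu$. By (A3), $D$ lies between its values at the heights $\mu\pm\delta$. Hence $-C_\delta\le u\le C_\delta+\widehat G$. This proves the first claim and gives $\int_0^N|u-G|\,dy\le C_\delta+2N\delta\,\widehat G$. Since $\delta$ is arbitrary, the second claim follows. ∎

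**Lemma 2.6.** *Let $v$ be continuous on $\Sigma^\circ$, with $v=o(\log|z|)$ at each $q_i$. If $\Delta v\ge f$ on $\Sigma^\circ$ as distributions and $f\in L^1(\Sigma)$, then $\int_\Sigma f\le0$.*

*Proof.* Fix a smooth function $\rho:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\rho_\varepsilon$ equal $\rho(\log|z|/\log\varepsilon)$ near each $q_i$ and $1$ elsewhere. Then $\Delta\rho_\varepsilon$ is supported in the annuli $\varepsilon^2\le|z|\le\varepsilon$, and $\int|\Delta\rho_\varepsilon|\le C/|\log\varepsilon|$. Therefore $\int\rho_\varepsilon f\le\int v\,\Delta\rho_\varepsilon\to0$. ∎

### 2.3 The spherical lift

Regard $y\in[-N,N]$ as $N$ times a height function on the unit sphere $S^4$. Let $\Delta_S$ be the Laplacian of $S^4$, and put $\mathcal L=\Delta_S-2$. This operator is invertible. For a function $v$ of $y$ we have
$$\mathcal Lv=(N^2-y^2)v''-4yv'-2v=\partial_y^2\big((N^2-y^2)v\big).\tag{2.1}$$
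Smooth $SO(4)$-invariant functions on $S^4$ are the same as smooth functions of $y\in[-N,N]$.

By (A1), the even extension of $D$ in $y$ is of class $C^2$ and solves (1.1). We extend $u$, $\theta_i$, $G$ and $\kappa$ evenly as well. By (2.1), the Toda equation becomes
$$\Delta u+\mathcal Le^u=-4\pi(2g-2),\qquad\text{or equivalently}\qquad \Delta(u-G)+\mathcal Le^u=-\kappa,\tag{2.2}$$
on $\Sigma^\circ\times S^4$ away from the poles of $S^4$. Both boundary components of $\Sigma\times[0,N]$ now correspond to interior points of a closed manifold.

**Lemma 2.7.** *Let $U$ be a Riemannian surface, $V\subset S^4$ an open set, and $f$ a smooth function on $U\times V$. Let $T\subset U\times V$ be a finite union of closed submanifolds of codimension at least $2$. Let $u$ be a bounded weak $W^{1,2}_{\rm loc}$ solution of $\Delta u+\mathcal Le^u=-f$ outside $T$. Then $u$ extends to a smooth solution.*

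*On compact subsets, its $W^{1,2}$ norm and a Hölder norm are bounded in terms of $\sup|u|$ and $\sup|f|$. Its higher norms are bounded in terms of these quantities and the derivatives of $f$.*

*Proof.* The equation reads $\operatorname{div}(\nabla_Uu+e^u\nabla_Su)=2e^u-f$. It is uniformly elliptic because $u$ is bounded.

The set $T$ has zero capacity. Hence there are cutoff functions $\eta_j$ that vanish near $T$ and tend to $1$ in $W^{1,2}_{\rm loc}$. Let $\eta$ be a test function. Testing with $\eta^2\eta_j^2u$ bounds $\nabla u$ in $L^2_{\rm loc}$ across $T$. Testing with $\eta\eta_j$ then shows that the equation holds weakly across $T$.

The De Giorgi–Nash theorem gives the Hölder bound, and the Schauder estimates give the rest [GT, Chapters 6 and 8]. ∎

**Proposition 2.8.** *Let $\gamma$ be admissible and let $(q,y_0)\in(\Sigma\times[0,N])\setminus Z$. Put $\ell=\ell_i(y_0)$ if $q=q_i$, and $\ell=1$ otherwise. Take a chart $z$ centered at $q$, substitute $z=\zeta^\ell$, and write $\gamma_y=e^D|d\zeta|^2$. Put $h=-\partial_ye^D=We^D$. Then the following hold near $(0,y_0)$.*

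1. *The function $e^D/(N^2-y^2)$ is smooth and positive. It is even in $y$ if $y_0=0$.*
2. *The function $h/y$ is smooth and positive.*

*Proof.* By (A2), the function $D-\log(N^2-y^2)$ is bounded in the coordinate $\zeta$. By (2.1), it solves the equation of Lemma 2.7 with $f=0$, away from $\{\zeta=0\}$ and the poles of $S^4$. This proves (1).

By (1), $h>0$ near $y=N$. For $y<N$, the non-negative function $W$ solves the linear elliptic equation
$$4W_{\zeta\bar\zeta}+\partial_y^2(e^DW)=0 .$$
The set $(\Sigma\times(0,N))\setminus Z$ is connected, so the strong maximum principle gives $W>0$ on it. At $y=0$, Hopf's lemma gives $\partial_yW>0$. Since $W$ is odd in $y$, this proves (2). ∎

### 2.4 The circle lift

Let $\gamma$ be admissible. Write cotangent vectors as $p\,dz$, and put $s=\log|p|^2$ and $\chi=\arg p$. Since $W>0$, the relation
$$|p|^2=e^{D(z,y)}\tag{2.3}$$
defines a smooth function $y\in(0,N)$ on an open subset $X^\circ\subset T^*\Sigma^\circ$. Put
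$$\sigma=d\chi+\tfrac12(D_{x_2}dx_1-D_{x_1}dx_2).$$
From $d\log p-D_zdz=-\tfrac12W\,dy+\sqrt{-1}\,\sigma$ we obtain two expressions for the same metric on $X^\circ$:
$$g_4:=W(dy^2+\gamma_y)+\frac4W\sigma^2=\frac4h\,|dp-pD_z\,dz|^2+h\,|dz|^2 .\tag{2.4}$$

**Lemma 2.9.** *In a chart, put $\Psi(z,y)=\int_0^yD\,dy'$ and $\varphi_0=\Psi(z,y)-ys$, where $y$ is given by (2.3). Then $g_4$ is four times the complex Hessian of $\varphi_0$. In the coordinates $(z,p)$, this Hessian has determinant $1/4$. Moreover, $p\,\partial_p\varphi_0=-y$.*

*Proof.* By (1.1) and (A1), $\Psi_{z\bar z}=h/4$. Regard $y$ as a function of $(z,s)$. Then $y_s=-1/W$ and $y_z=D_z/W$. Hence
$$(\varphi_0)_s=-y,\qquad(\varphi_0)_{ss}=\frac1W,\qquad(\varphi_0)_{sz}=-\frac{D_z}W,\qquad(\varphi_0)_{z\bar z}=\frac h4+\frac{|D_z|^2}W .$$
Thus the complex Hessian is $W^{-1}|d\log p-D_zdz|^2+\frac h4|dz|^2$, and the claims follow. ∎

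In particular, $g_4$ is a Ricci-flat Kähler metric. Its Kähler form is $\omega_4=2\sigma\wedge dy+h\,dx_1\wedge dx_2$.

In the charts $\zeta$ of Proposition 2.8, both $h$ and $D_\zeta$ are smooth, and $h>0$ for $0<y\le N$. Hence (2.3) and the last expression in (2.4) extend $y$ and $g_4$ smoothly across $\zeta=0$ and across $p=0$.

We divide each such chart by the action $(\zeta,p)\mapsto(\epsilon\zeta,\epsilon^{-1}p)$ of the $\ell$-th roots of unity, and glue. The result is a Kähler orbifold $X$ over $(\Sigma\times(0,N])\setminus Z$. Its only possible singular points lie over the points $(q_i,N)$, and they have type $\mathbb C^2/\mathbb Z_{\ell_{i,m_i}}$.

### 2.5 The Hopf fibration and a criterion for Dirac-type singularities

Fix $(q_i,y_*)\in Z$ and a chart $z$ centered at $q_i$. Let $\ell_->\ell_+$ be the values of $\ell_i$ just below and just above $y_*$. Put $k=\ell_--\ell_+$ and $\theta_\pm=1-1/\ell_\pm$.

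Define $\pi:(\mathbb C^*)^2\to(\mathbb C^*)^2$ by
$$z=w_1^{\ell_-}w_2^{\ell_+},\qquad p=\frac{w_1w_2}{z}.$$
This is a covering whose group $\mathbb Z_k$ acts by $(w_1,w_2)\mapsto(\epsilon w_1,\epsilon^{-1}w_2)$. Direct computation gives
$$dz\wedge dp=k\,dw_1\wedge dw_2,\qquad p\,\partial_p=\frac{\ell_-w_2\partial_{w_2}-\ell_+w_1\partial_{w_1}}{k},\tag{2.5}$$
$$s+\theta_-\log|z|^2=\frac k{\ell_-}\log|w_2|^2,\qquad s+\theta_+\log|z|^2=-\frac k{\ell_+}\log|w_1|^2 .\tag{2.6}$$

**Definition 2.10.** The point $(q_i,y_*)$ is a *Dirac-type singularity of charge $k$* if there is a $\mathbb Z_k$-invariant neighborhood $B$ of $0\in\mathbb C^2$ with the following properties.

1. The map $\pi$ extends to an open embedding $(B\setminus\{0\})/\mathbb Z_k\to X$. Its image contains the part of $X$ over a punctured neighborhood of $(q_i,y_*)$.
2. The pullbacks of $g_4$ and $y$ extend to a smooth Kähler metric and a smooth function on $B$, with $y(0)=y_*$.

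The model is flat $\mathbb C^2$. There $(z,y)$ is the weighted Hopf map
$$\big(w_1^{\ell_-}w_2^{\ell_+},\ y_*+\tfrac12(\ell_+|w_1|^2-\ell_-|w_2|^2)\big).$$

**Proposition 2.11.** *For an admissible Toda field, every point of $Z$ is a Dirac-type singularity.*

*Proof.* Write $\gamma_y=e^D|dz|^2$, and put
$$D_\pm=D+\theta_\pm\log|z|^2,\qquad \psi(z,y)=\int_0^y\big(D+\theta_i(y')\log|z|^2\big)\,dy' .$$
By Lemma 2.5, $\psi=o(\log|z|)$ uniformly for $|y-y_*|\le1/2$.

Let $\zeta_\pm^{\ell_\pm}=z$. By Proposition 2.8, $D_\pm$ is a smooth function of $(\zeta_\pm,y)$ for $0<\pm(y-y_*)\le1/2$, and $\partial_yD_\pm<0$ there.

The function $\psi$ is smooth on the same two regions. Indeed, for $\zeta_\pm\ne0$ it satisfies
$$4\psi_{\zeta_\pm\bar\zeta_\pm}=-\ell_\pm^2\,\partial_ye^{D_\pm}.$$
The right side is smooth, and a singularity of order $o(\log|\zeta_\pm|)$ is removable. Joint smoothness follows from $\partial_y\psi=D_\pm$.

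*Step 1: the domain.* Define $R_1,R_2>0$ by
$$\frac k{\ell_-}\log R_2^2=D_-(0,y_*-\tfrac14),\qquad -\frac k{\ell_+}\log R_1^2=D_+(0,y_*+\tfrac14).$$
Choose $r>0$ so small that, for $|z|\le r$,
$$D_-(z,y_*-\tfrac12)>D_-(0,y_*-\tfrac14),\qquad D_+(z,y_*+\tfrac12)<D_+(0,y_*+\tfrac14).$$
Set
$$B=\Big\{\frac{|w_1|^2}{R_1^2}+\frac{|w_2|^2}{R_2^2}+\frac{|z|^2}{r^2}<1\Big\}.$$
This is a bounded strictly pseudoconvex domain with smooth boundary.

Let $w\in\overline B$ with $z\neq0$. By (2.6),
$$D(z,y_*+\tfrac12)<s<D(z,y_*-\tfrac12).$$
Hence (2.3) has a unique solution $y=y(w)$, and $|y-y_*|<1/2$. By (2.6), equation (2.3) is equivalent to each of
$$D_-(z,y)=\frac k{\ell_-}\log|w_2|^2,\qquad D_+(z,y)=-\frac k{\ell_+}\log|w_1|^2 .\tag{2.7}$$

*Step 2: the potential.* On $\overline B\setminus\{z=0\}$ put
$$\varphi=\varphi_0+y_*s+\Big(\int_0^{y_*}\theta_i\,dy\Big)\log|z|^2 .$$
The added terms are pluriharmonic. By Lemma 2.9 and (2.5), $\varphi$ is strictly plurisubharmonic, and $\det(\varphi_{i\bar j})=k^2/4$ in the coordinates $w$.

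By (2.6), $\varphi(w)$ is the value at $y=y(w)$ of
$$\psi(z,y)+\frac k{\ell_-}(y_*-y)_+\log|w_2|^2+\frac k{\ell_+}(y-y_*)_+\log|w_1|^2 .\tag{2.8}$$
For fixed $w$, the expression (2.8) differs from $\Psi(z,y)-ys$ by a constant. It is therefore concave in $y$ and maximal at $y(w)$. Consequently
$$\psi(z,y_*)\le\varphi(w)\le C+\sup_{|y-y_*|\le1/2}\psi(z,y),$$
and $\varphi=o(\log|z|)$.

The set $\partial B\cap\{z=0\}$ consists of two circles. Near the circle $\{w_1=0,\ |w_2|=R_2\}$, any local branch of $\zeta_-=w_1w_2^{\ell_+/\ell_-}$ is holomorphic. Apply the implicit function theorem to the first equation in (2.7) at $y=y_*-1/4$. It shows that $y(w)$ extends smoothly across this circle. By (2.8), so does $\varphi$. The other circle is treated with the second equation in (2.7).

Lemma 2.2 now shows that $\varphi$ is smooth and strictly plurisubharmonic on $\overline B$. We have $y=y_*-p\,\partial_p\varphi$, so (2.5) gives property (2).

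*Step 3: the axes.* On the axis $\{w_1=0\}$, the function $\varphi$ is radial and strictly subharmonic. Hence $y<y_*$ there when $w_2\ne0$, and the first equation in (2.7) holds by continuity.

Near such a point, the coordinates of $X$ are
$$\Big(\zeta_-,\ p\,\frac{dz}{d\zeta_-}\Big)=\big(w_1w_2^{\ell_+/\ell_-},\ \ell_-w_2^{k/\ell_-}\big).$$
Thus $\pi$ extends to a local biholomorphism. The same holds on the other axis. The induced map $(B\setminus\{0\})/\mathbb Z_k\to X$ is injective on a dense open set, so it is an open embedding.

Letting $w\to0$ along the axes in (2.7), we get $D_-(0,y)\to-\infty$ as $y\uparrow y_*$, and $D_+(0,y)\to+\infty$ as $y\downarrow y_*$. For $|y-y_*|<\eta$, monotonicity gives
$$D_-(z,y)\le D_-(z,y_*-\eta),\qquad D_+(z,y)\ge D_+(z,y_*+\eta).$$
By (2.7), it follows that $w\to0$ whenever $(z,y)\to(0,y_*)$. This proves property (1). ∎

### 2.6 The eleven-dimensional metric

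Put
$$e^{-6\lambda}=\frac{W}{y(1+yW)},\qquad \nu=\frac y{1+yW}.$$
Up to constant factors, the solution of [LLM], in the form used in [GM], consists of the metric
$$e^{2\lambda}\Big(4g_{AdS_5}+y^2e^{-6\lambda}g_{S^2}+g_4'\Big),\qquad g_4'=\frac{4\sigma^2}{1+yW}+\frac Wy(dy^2+\gamma_y),$$
and the four-form $F\wedge\mathrm{vol}_{S^2}$, where
$$F=2\sigma\wedge d(y-\nu)+2\nu\,d\sigma+h\,dx_1\wedge dx_2 .$$

**Corollary 2.12.** *For an admissible Toda field, this metric and four-form extend smoothly to $AdS_5\times Y$, where $Y$ is a compact $6$-orbifold with the singular set described in Theorem 1.1.*

*Proof.* Let $\overline X$ be obtained from $X$ by adding the origins of the charts $B/\mathbb Z_k$ in Proposition 2.11. The Killing field $\xi=\partial_\chi$ is smooth on $\overline X$. Its $g_4$-dual form is $\xi^\flat=4\sigma/W$, and $|\xi|^2=4/W$. Substitution gives
$$e^{-6\lambda}=\frac4{y(4y+|\xi|^2)},\qquad g_4'=\frac1y\Big(g_4-\frac{\xi^\flat\otimes\xi^\flat}{4y+|\xi|^2}\Big),\qquad F=\omega_4+2\,d\Big(\frac{y\,\xi^\flat}{4y+|\xi|^2}\Big).$$
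These are smooth on $\overline X$, where $y>0$, and $g_4'$ is positive definite. Thus the solution is smooth on $AdS_5\times S^2\times\overline X$. The singular points of $\overline X$ are the ones listed in Theorem 1.1.

Near $y=0$, use the coordinates $(\zeta,\chi)$, on which $\mathbb Z_\ell$ acts freely. Regard $y$ as the radius in $\mathbb R^3$. By Proposition 2.8, $W/y$ is positive, and $W/y$, $\gamma_y$ and $\sigma$ are smooth and even in $y$. Hence $e^{-6\lambda}$ is smooth and positive, and
$$\frac Wy\,dy^2+y^2e^{-6\lambda}g_{S^2}=\frac Wy\Big(g_{\mathbb R^3}-e^{-6\lambda}y^4g_{S^2}\Big)$$
is smooth on $\mathbb R^3$.

For the four-form, note that $y-\nu=y^3e^{-6\lambda}$ and
$$d\sigma=\tfrac12\partial_y^2e^D\,dx_1\wedge dx_2+dy\wedge\partial_y\sigma .$$
The function $\nu\,\partial_y^2e^D+h$ is odd in $y$ and $O(y^3)$. Therefore $F=y^3F_1+y^2dy\wedge F_2$, with $F_1$ and $F_2$ smooth and even in $y$. The forms $y^3\mathrm{vol}_{S^2}$ and $y^2dy\wedge\mathrm{vol}_{S^2}$ are smooth on $\mathbb R^3$, so $F\wedge\mathrm{vol}_{S^2}$ is smooth. ∎

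## 3 Existence and uniqueness of admissible Toda fields

### 3.1 The lifted equation with smooth data

Put $M=\Sigma\times S^4$. We call a function on $M$ *symmetric* if it depends only on $(z,y^2)$.

In this subsection $G$, $\widehat G$ and $\kappa$ denote arbitrary smooth symmetric functions, subject to the following conditions:

- $\widehat G$ is a function on $\Sigma$, and $0\le G\le\widehat G$;
- $\kappa$ is a function on $S^4$, and $a:=-\mathcal L^{-1}\kappa$ is positive.

Put $f=\kappa-\Delta G$. We study the equation
$$\Delta u+\mathcal Le^u=-f\quad\text{on }M.\tag{3.1}$$
A constant is called *uniform* if it depends only on $\Sigma$, on $\tau>1$, and on upper bounds for $a$, $1/a$ and $\|e^{\widehat G}\|_{L^\tau}$.

Given a smooth solution $u$, define $\Phi$ by solving $\mathcal L\Phi=G-u$ on each sphere. Then (3.1) says that $\mathcal L(a+\Delta\Phi-e^u)=0$. Hence
$$a+\Delta\Phi=e^u,\qquad u=G+2\Phi-\Delta_S\Phi .\tag{3.2}$$

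Put $a_0=\frac12\min a$ and $c=a_0/\int_\Sigma e^{\widehat G}$. Let $\beta$ be the function on $\Sigma$ with mean zero such that
$$\Delta\beta=c\,e^{\widehat G}-a_0 .$$
The constants $c$ and $1/c$ are uniformly bounded. Since $W^{2,\tau}(\Sigma)\subset C^0(\Sigma)$, so is $\beta$.

**Lemma 3.1.** *The function $\Phi$ is uniformly bounded.*

*Proof.* At a maximum of $\Phi$, (3.2) gives $a\ge e^u\ge e^{2\Phi}$. At a minimum of $\Phi-\beta$, it gives
$$e^{G+2\Phi}\ge e^u\ge a+\Delta\beta\ge c\,e^{\widehat G}.$$
So $2\Phi\ge\log c$ at that point. Since $\beta$ is uniformly bounded, the lemma follows. ∎

**Lemma 3.2.** *Let $V$ be either $S^4$ or a closed spherical cap. Let $H\ge0$ be a smooth function on $\Sigma$, and let $C_0\ge1$.*

1. *If $f+\Delta H\le C_0$ on $\Sigma\times V$, then $u-H$ is bounded above on $\Sigma\times V$.*
2. *If $f+\Delta H\ge-C_0$ and $|G-H|\le C_0$ on $\Sigma\times V$, then $u-H$ is bounded below on $\Sigma\times V$.*

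*The bounds depend only on $C_0$, on uniform constants, and on the supremum of $|u-H|$ over $\Sigma\times\partial V$.*

*Proof.* Put $P=\Delta+e^u\Delta_S$. By (3.1) and (3.2),
$$P(u-H)=-f-\Delta H+e^u\big(2-|\nabla_Su|^2\big),\qquad P\Phi=e^u(1+2\Phi+G-u)-a .$$

At an interior maximum of $u-H$ we have $\nabla_Su=0$ and $P(u-H)\le0$. Hence $2e^u\le C_0$ there. Since $H\ge0$, this proves (1).

For (2), put $\Lambda=C_0/a_0$ and
$$Q=u-H+\Lambda(\Phi-\beta).$$
We have $C_0-\Lambda(a-a_0)\le0$. Together with Lemma 3.1, this gives
$$PQ\le e^u\big(C-\Lambda(u-H)\big)-\Lambda c\,e^{\widehat G}.$$
At an interior minimum of $Q$, the number $t=u-H$ therefore satisfies
$$e^t(C-\Lambda t)\ge\Lambda c\,e^{\widehat G-H}\ge\Lambda c\,e^{-C_0}.$$
The left side tends to $0$ as $t\to-\infty$, so $t$ is bounded below. Since $Q-(u-H)$ is bounded, (2) follows. ∎

We will use Kato's inequality [Kat]: for a $C^2$ function $v$ on a Riemannian manifold, $\Delta v_+\ge\mathbf 1_{\{v>0\}}\Delta v$ as distributions.

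**Proposition 3.3.** *Equation (3.1) has a smooth symmetric solution $u$. If $\partial_yf\le0$ for $y\ge0$, then $u+\log(N^2-y^2)$ is non-increasing in $y\in[0,N)$.*

*Proof.* We apply the continuity method, among symmetric functions, to the data $(tG,\ t\kappa+2(1-t))$ for $t\in[0,1]$. The corresponding function $a$ is $ta+1-t>0$. For $t=0$, a solution is $u=0$.

The linearization $v\mapsto\Delta v+\mathcal L(e^uv)$ is elliptic of index zero. Its adjoint $P-2e^u$ is injective by the maximum principle. Hence the set of solvable parameters is open.

Lemma 3.2 with $V=S^4$ and $H=0$ bounds $u$ independently of $t$. Lemma 2.7 then bounds all its derivatives. Hence the set of solvable parameters is also closed.

For the second claim, put $\widetilde D=u+\log(N^2-y^2)$ and $v=\partial_y\widetilde D$. By (2.1),
$$\Delta v+\partial_y^2(e^{\widetilde D}v)=-\partial_yf\ge0\qquad(0<y<N).$$
Apply Kato's inequality to each term on the left, and integrate over $\Sigma$. It follows that
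$$y\mapsto\int_\Sigma e^{\widetilde D}v_+$$
is convex. This function is continuous and non-negative. It vanishes at $y=0$ by symmetry, and it vanishes near $y=N$ because $v\to-\infty$ there. Hence it vanishes identically. ∎

### 3.2 The degree condition

We return to the functions $G$, $\widehat G$ and $\kappa$ of Section 2.2.

**Proposition 3.4.** *There is at most one admissible Toda field.*

*Proof.* Let $u_1$ and $u_2$ correspond to two admissible fields. By Proposition 2.8, they are smooth on $\Sigma^\circ\times S^4$. The functions $u_1-u_2$ and $e^{u_1}-e^{u_2}$ are positive on the same set. Kato's inequality and (2.2) therefore give
$$\Delta(u_1-u_2)_++\mathcal L(e^{u_1}-e^{u_2})_+\ge0 .$$
Integrating over $S^4$, we obtain
$$\Delta\int_{S^4}(u_1-u_2)_+\ \ge\ 2\int_{S^4}(e^{u_1}-e^{u_2})_+\qquad\text{on }\Sigma^\circ .$$
By Lemma 2.5, the hypotheses of Lemma 2.6 hold. So the right side vanishes, and $u_1\le u_2$. Exchanging $u_1$ and $u_2$ finishes the proof. ∎

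**Proposition 3.5.** *If an admissible Toda field exists, then $\deg>0$.*

*Proof.* Let $A(y)$ be the area of $\gamma_y$, extended evenly in $y$. It is finite and continuous by Lemma 2.5. For $\eta\in C_c^\infty(-N,N)$, equations (2.1) and (2.2) give
$$\Delta\int\eta\,(u-G)\,dy=-\int\big(\eta\kappa+\eta''(N^2-y^2)e^u\big)\,dy\qquad\text{on }\Sigma^\circ .$$
Apply Lemma 2.6 with $\eta$ and with $-\eta$. This gives $A''=-\kappa$ on $(-N,N)$.

Since $A$ is even, $A'(0)=0$. Hence $A'(N)=-4\pi\deg$. By (A2), $A(y)$ is comparable to $N-y$ near $y=N$, so $A'(N)<0$. ∎

For the converse, we smooth the data. Let $0<\varepsilon<1/4$. Define $G_i^\varepsilon=e^{\varepsilon\Delta}G_i$ by the heat semigroup. Then
$$G_i^\varepsilon\ge0,\qquad \Delta G_i^\varepsilon=4\pi(1-\delta_i^\varepsilon),$$
where $\delta_i^\varepsilon\ge0$ is the heat kernel centered at $q_i$. Locally uniformly away from $q_i$, we have $G_i^\varepsilon\to G_i$ and $\delta_i^\varepsilon\to0$.

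Let $\theta_i^\varepsilon$ be obtained by smoothing each jump of $\theta_i$ with an even non-negative mollifier supported in $[-\varepsilon,\varepsilon]$. It is non-increasing in $|y|$, and its integral over $[0,N]$ equals that of $\theta_i$.

Define $G^\varepsilon$, $\widehat G^\varepsilon$ and $\kappa^\varepsilon$ by the formulas of Section 2.2. Then
$$f^\varepsilon=\kappa^\varepsilon-\Delta G^\varepsilon=4\pi(2g-2)+4\pi\sum_i\theta_i^\varepsilon\,\delta_i^\varepsilon$$
is non-increasing in $|y|$.

**Lemma 3.6.** *If $\deg>0$, the smoothed data satisfy the assumptions of Section 3.1, with uniform constants independent of $\varepsilon$.*

*Proof.* Jensen's inequality gives $\|e^{\widehat G^\varepsilon}\|_{L^\tau}\le\|e^{\widehat G}\|_{L^\tau}$.

By (2.1), the function $a^\varepsilon=-\mathcal L^{-1}\kappa^\varepsilon$ satisfies
$$(N^2-y^2)\,a^\varepsilon(y)=\int_y^N\!\!\int_0^{t}\kappa^\varepsilon(y')\,dy'\,dt .$$
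Since $\kappa^\varepsilon$ is non-increasing, the inner integral lies between $4\pi t\deg/N$ and $t\,\kappa(0)$. Hence
$$\frac{2\pi\deg}N\le a^\varepsilon\le\frac{\kappa(0)}2 .\qquad ∎$$

**Theorem 3.7.** *An admissible Toda field exists if and only if $\deg>0$. It is unique, and every point of $Z$ is a Dirac-type singularity of it.*

*Proof.* By Propositions 2.11, 3.4 and 3.5, it remains to prove existence when $\deg>0$.

Let $u^\varepsilon$ be the solution given by Proposition 3.3 for the smoothed data, and let $\Phi^\varepsilon$ be its potential. The function $D^\varepsilon=u^\varepsilon+\log(N^2-y^2)$ is non-increasing in $y\geq0$.

We claim that near each point $(q,y_0)\in(\Sigma\times[0,N])\setminus Z$, the function $u^\varepsilon-G^\varepsilon$ is bounded independently of small $\varepsilon$. There are four cases.

*Case 1: $y_0$ is not an integer.* Choose a closed interval $I$ that contains $y_0$ in its interior and contains no integer. For small $\varepsilon$, the function $G^\varepsilon$ is independent of $y$ on $I$. Hence
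$$D^\varepsilon-G^\varepsilon=\log(N^2-y^2)-\partial_y^2\big((N^2-y^2)\Phi^\varepsilon\big)$$
is non-increasing on $I$.

Choose two non-negative bump functions of mass $1$, supported in $I$ on either side of $y_0$. Integrate by parts twice and apply Lemma 3.1. This shows that the averages of $D^\varepsilon-G^\varepsilon$ against both bump functions are bounded, uniformly on $\Sigma$. Between the two supports, $D^\varepsilon-G^\varepsilon$ lies between these averages.

*Case 2: $y_0=0$.* For $y\le1/2$ we have $G^\varepsilon=\widehat G^\varepsilon$. The lower bound follows from monotonicity and Case 1 at $y=1/2$.

For the upper bound, observe that on all of $M$,
$$f^\varepsilon+\Delta\widehat G^\varepsilon=\kappa(0)+4\pi\sum_i\big(\theta_i^\varepsilon-\theta_i(0)\big)\delta_i^\varepsilon\le\kappa(0).$$
So Lemma 3.2 (1) applies with $V=S^4$ and $H=\widehat G^\varepsilon$.

*Case 3: $y_0=N$.* On the cap $V=\{y\ge N-1/2\}$, the function $H=G^\varepsilon$ is independent of $y$, and $f^\varepsilon+\Delta H=\kappa(N)$. Case 1 bounds $u^\varepsilon-H$ on $\Sigma\times\partial V$. Both parts of Lemma 3.2 apply.

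*Case 4: $y_0\in\{1,\dots,N-1\}$.* For $|y-y_0|\le1/2$, the function $D^\varepsilon$ lies between its values at $y_0\pm1/2$. These are controlled by Case 1.

Near $q$, the function $G_i^\varepsilon$ is bounded independently of $\varepsilon$ unless $q=q_i$. If $q=q_i$, then $\theta_i^\varepsilon$ is constant on this interval, because $(q,y_0)\notin Z$. So near $q$, the variation of $G^\varepsilon$ over the interval is bounded. This proves the claim.

It follows that $u^\varepsilon$ is locally bounded on $\Sigma^\circ\times S^4$, independently of $\varepsilon$. On this set, $f^\varepsilon\to4\pi(2g-2)$ locally uniformly. By Lemma 2.7, a subsequence converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}$, to a smooth symmetric solution $u$ of (2.2).

Then $\gamma_y=(N^2-y^2)e^ug_\Sigma$ is a Toda field. Symmetry gives (A1), the claim gives (A2), and the monotonicity of $D^\varepsilon$ gives (A3). ∎

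**Remark 3.8.** The condition $\deg>0$ always holds for $g\ge2$. For $g=1$ it holds as soon as one partition differs from $(1,\dots,1)$. For $g=0$ it reads $\sum_i(N-m_i)>2N$.

If each partition has equal parts, then $\deg/N$ is minus the orbifold Euler characteristic. By uniqueness, the solution is then $N^2-y^2$ times the hyperbolic orbifold metric, as in [MN, GM].

Theorem 3.7 concerns the boundary conditions of Definition 2.3. It does not treat irregular punctures, solutions for which $e^D$ vanishes to higher order at $y=N$, or the droplet boundary conditions of [LLM].
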